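\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\title[Braid moves and rowmotion]{Braid moves, plane partitions, and rowmotion on rectangles and trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Johnson and Liu that birational rowmotion on a trapezoidal poset is conjugate to birational rowmotion on a rectangle, by a map that tropicalizes to a height-preserving bijection of plane partitions. We encode a labeling by a product of bidiagonal matrices. The conjugating map is then a sequence of braid moves and swaps, and rowmotion shifts the matrix along its diagonal. The proof uses only elementary linear algebra, and it includes the periodicity of rowmotion on both posets.
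\end{abstract}

\maketitle

\section{Introduction}

An order-preserving map from a finite poset $P$ to the nonnegative integers is called a \emph{plane partition} of $P$, and its largest value is its \emph{height}. Using representation theory, Proctor \cite{proctor} discovered that the rectangle $R_{r,s}$ and the trapezoid $T_{r,s}$ (Figure~\ref{fig:posets}) have equally many plane partitions of each height. Bijections for small heights are due to Stembridge \cite{stembridge}, Reiner \cite{reiner}, and Elizalde \cite{elizalde}. Hamaker, Patrias, Pechenik, and Williams \cite{hppw} found the first one that works for every height.

\medskip

The two posets also have the same dynamics. \emph{Rowmotion} is a permutation of the order ideals of a poset that goes back to Brouwer and Schrijver \cite{brouwerschrijver}. Einstein and Propp \cite{einsteinpropp} lifted it to a piecewise-linear map and to a birational map. Grinberg and Roby \cite{grinbergroby} proved that birational rowmotion on $R_{r,s}$ has order $r+s$, and they recorded a conjecture of Williams for the trapezoid. For order ideals, Dao, Wellman, Yost-Wolff, and Zhang \cite{dwyz} showed that the bijection of \cite{hppw} commutes with rowmotion. Johnson and Liu then settled the piecewise-linear and birational cases with the following theorem.

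\begin{Th}[{\cite[Theorem 4.7, Corollaries 4.12 and 5.3]{johnsonliu}}] \label{thm:main}
For all $r\geq s\geq 1$ there is a birational map $\zeta$ from labelings of $T_{r,s}$ to labelings of $R_{r,s}$ such that $\zeta$ and $\zeta^{-1}$ are subtraction-free and the following hold.
\begin{itemize}
\item The map $\zeta$ preserves the label of the maximum element. Its tropicalization is a continuous, piecewise-linear bijection that matches the plane partitions of $T_{r,s}$ of height $\ell$ with those of $R_{r,s}$, for every $\ell$.
\item The map $\zeta$ intertwines birational rowmotion on the two posets. Birational, piecewise-linear, and combinatorial rowmotion on $T_{r,s}$ have order $r+s$.
\end{itemize}
\end{Th}

One consequence is cyclic sieving for plane partitions of the trapezoid; see \cite[Section 1]{hkp}. To our knowledge, the proof in \cite{johnsonliu} is the only one in the literature. It passes through a sequence of intermediate posets, each with its own class of chains and its own modified rowmotion. Equivariance is checked one element at a time, using a family of chain shifting identities that come from a bijection on arborescences.

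\medskip

In this paper we prove Theorem~\ref{thm:main} by comparing the two posets directly. To a labeling $y$ of either one we attach an upper triangular matrix $U(y)$ of size $r+s$, and we call two such matrices equivalent if they differ by a left factor supported on the even diagonals. There are three steps.
\begin{enumerate}[(1)]
\item Up to equivalence, inverse rowmotion deletes the first row and column of $U(y)$ and appends a column read off from one side of the poset (Lemma~\ref{lem:shift}).
\item Local moves turn the matrix of a trapezoid into an equivalent matrix of a rectangle. This defines $\zeta$ (Proposition~\ref{prop:zeta}).
\item The columns appended for $y$ and for $\zeta(y)$ agree up to equivalence (Proposition~\ref{prop:boundary}).
\end{enumerate}
A labeling can be recovered from the equivalence class of its matrix, so equivariance follows. The argument relies on no outside results, not even periodicity for the rectangle. Our map turns out to be the map of Johnson and Liu (Remark~\ref{rem:same}). We do not reprove their additional results on the intermediate posets, which are not needed here.

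Several of our tools come from earlier work. Step (1) is a matrix analogue of the chain shifting lemmas of \cite{johnsonliuoct,johnsonliu} and the conversion lemma of \cite{grinbergrobync}. Noumi and Yamada \cite{noumiyamada} used products of bidiagonal matrices to study birational RSK. The braid move with parameters is due to Lusztig \cite{lusztig}; see also \cite{bfz}. Our one other nontrivial move swaps the first two letters of a word. It comes from the theory of involution words \cite{richardsonspringer,huzhang,hmp}, and versions with parameters occur in Lusztig's work on symmetric spaces \cite{lusztigsym}. Finally, the idea of deducing periodicity from a cyclic shift on a Grassmannian is that of Grinberg and Roby \cite{grinbergroby}, following Volkov \cite{volkov}.

\medskip

Section~\ref{sec:background} fixes notation. Section~\ref{sec:shifting} introduces $U(y)$ and describes the effect of rowmotion on it. In Section~\ref{sec:map} we construct $\zeta$ and obtain the bijection on plane partitions, and in Section~\ref{sec:equivariance} we prove equivariance and periodicity. Section~\ref{sec:future} raises two questions.

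\section{Background} \label{sec:background}

\subsection{Posets and labelings}

A \emph{labeling} of a finite poset $P$ is a vector $y\in\RR_+^P$ of positive reals. We adjoin to $P$ a least element $\hat0$ and a greatest element $\hat1$, with labels $y_{\hat0}=1$ and $y_{\hat1}=q$, where $q>0$ is a parameter. Sums over cover relations include these two elements. The case $q=1$ is the normalization of \cite{johnsonliu}.

Call a bijection between positive orthants \emph{positive} if both it and its inverse are given by subtraction-free rational expressions. The \emph{tropicalization} of such an expression replaces $(+,\times,\div,1)$ by $(\max,+,-,0)$. Identities between subtraction-free expressions survive tropicalization: substitute $e^{Nx}$ for each variable $x$, apply $\frac1N\log$, and let $N\to\infty$. Hence a positive bijection tropicalizes to a continuous, piecewise-linear bijection of real vector spaces that restricts to a bijection of integer points.

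\subsection{Rectangles and trapezoids}

Let $r\geq s\geq1$ and $n=r+s$. We use coordinates in which the first entry is the rank.

\begin{Def}
The \emph{rectangle} and the \emph{trapezoid} are the posets
\begin{align*}
R=R_{r,s}&=\{(k,j)\in\ZZ^2 \mid 1\leq j\leq s,\ \ j\leq k\leq r+j-1\},\\
T=T_{r,s}&=\{(k,j)\in\ZZ^2 \mid 1\leq j\leq s,\ \ 1\leq k\leq r-s+2j-1\},
\end{align*}
in which $(k,j)$ is covered by whichever of $(k+1,j)$ and $(k+1,j+1)$ are present.
\end{Def}

The coordinates $(i,j)$ of \cite{johnsonliu} are given by $i=k-j+1$ on $R$ and by $i=k-j+s$ on $T$.

From now on $P$ is $R$ or $T$. The elements with second coordinate $j$ form a chain, the $j$th \emph{strand}, whose top rank we denote by $m_j$. Thus $m_{j+1}=m_j+1$ in $R$, while $m_{j+1}=m_j+2$ in $T$. In both posets,
\begin{equation}\label{eq:ne}
(k,j)\in P \text{ and } j<s \quad\Longrightarrow\quad (k+1,j+1)\in P.
\end{equation}
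The minimal elements are those of rank $1$. The only maximal element is $(n-1,s)$, and we write $y_{\max}$ for its label.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.55]
\foreach \k in {1,...,6} {\node at (-4.5,\k) {\scriptsize $k=\k$};}
\begin{scope}
\foreach \j/\lo/\hi in {1/1/4,2/2/5,3/3/6}{
  \draw[ultra thick] (2*\j-\lo,\lo)--(2*\j-\hi,\hi);
  \foreach \k in {\lo,...,\hi} {\fill (2*\j-\k,\k) circle (5pt);}}
\foreach \j/\lo/\hi in {1/1/4,2/2/5}{
  \foreach \k in {\lo,...,\hi} {\draw (2*\j-\k,\k)--++(1,1);}}
\end{scope}
\begin{scope}[shift={(7,0)}]
\foreach \j/\lo/\hi in {1/1/2,2/1/4,3/1/6}{
  \draw[ultra thick] (2*\j-\lo,\lo)--(2*\j-\hi,\hi);
  \foreach \k in {\lo,...,\hi} {\fill (2*\j-\k,\k) circle (5pt);}}
\foreach \j/\lo/\hi in {1/1/2,2/1/4}{
  \foreach \k in {\lo,...,\hi} {\draw (2*\j-\k,\k)--++(1,1);}}
\end{scope}
\end{tikzpicture}
\caption{The posets $R_{4,3}$ and $T_{4,3}$. The strands are drawn in bold and numbered from left to right.}
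\label{fig:posets}
\end{figure}

\subsection{Rowmotion}

\begin{Def}
The \emph{toggle} at $p\in P$ replaces the single label $y_p$ by
\[\frac1{y_p}\Big(\sum_{p'\lessdot p}y_{p'}\Big)\Big(\sum_{p'\gtrdot p}\frac1{y_{p'}}\Big)^{-1}.\]
\emph{Birational rowmotion} $\rho\colon\RR_+^P\to\RR_+^P$ toggles every element once, from top to bottom.
\end{Def}

Toggles are involutions, so $\rho$ is invertible. Its tropicalization is \emph{piecewise-linear rowmotion}. When the tropical value of $q$ is $\ell\in\ZZ_{\geq0}$, this permutes the plane partitions of height at most $\ell$, and the case $\ell=1$ is \emph{combinatorial rowmotion}.

We will work with the coordinates
\[t_p(y)=\sum_{p'\lessdot p}\frac{y_{p'}}{y_p}\qquad(p\in P).\]
The map $y\mapsto t(y)$ is a positive bijection, since $y_p=t_p^{-1}\sum_{p'\lessdot p}y_{p'}$ recovers $y$ from the bottom up. The following known formula (see \cite{einsteinpropp,josephroby,johnsonliu}) describes rowmotion in these coordinates.

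\begin{Lemma}\label{lem:edges}
For all $p\in P$, we have $t_p(\rho^{-1}(y))=\sum_{p'\gtrdot p}y_p/y_{p'}$.
\end{Lemma}
\begin{proof}
Let $y'=\rho^{-1}(y)$. When $p$ is toggled in the passage from $y'$ to $y$, the elements above $p$ have been toggled and those below have not. Hence $y_py'_p\sum_{p'\gtrdot p}1/y_{p'}=\sum_{p'\lessdot p}y'_{p'}$. Now divide by $y'_p$.
\end{proof}

\begin{Rem}
Johnson and Liu state their results in the coordinates $x_p=1/t_p$. There $\rho$ becomes antichain rowmotion, and $y_{\max}$ is the sum over all maximal chains of the product of the $x_p$ along the chain.
\end{Rem}

\section{Matrix shifting} \label{sec:shifting}

In this section we attach a matrix and a vector to each labeling, and we show that together they describe rowmotion.

\subsection{The matrix of a labeling}

Rows, columns, and coordinates are numbered from $0$ unless we say otherwise. We write $e_k$ for the standard basis vectors and $E_{kl}$ for the matrix units. For $1\leq k\leq n-1$, let $X_k(a)$ be the $n\times n$ matrix $I+aE_{k-1,k}$.

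\begin{Def}
For $y\in\RR_+^P$, let
\[U(y)=C_1C_2\cdots C_s,\qquad\text{where}\qquad C_j=C_j(y)=I+\sum_{k\,:\,(k,j)\in P}t_{kj}(y)E_{k-1,k}.\]
\end{Def}

Equivalently, $C_j$ is the product of the matrices $X_k(t_{kj})$ along the $j$th strand, in decreasing order of $k$.

Call an upper unitriangular matrix $g$ \emph{even} if $g_{kl}=0$ whenever $l-k$ is odd. The even matrices of a given size form a group, and we write $M\sim M'$ if $M=gM'$ with $g$ even. Let $\pi$ be the diagonal projection of $\RR^n$ onto the coordinates $k\equiv n-1\pmod2$. Even matrices commute with $\pi$, so
\[\Pi(y)=U(y)^{-1}\pi\,U(y)\]
depends only on the equivalence class of $U(y)$.

Our inductions pass from $(r,s)$ to $(r-1,s-1)$, which lowers $n$ by $2$. For a labeling $\bar y$ of one of the smaller posets, we extend $U(\bar y)$ to size $n$ by a $2\times2$ identity block. Then $\Pi(\bar y)$ is extended by the block $\operatorname{diag}(0,1)$. The first $s-1$ strands of $T$ form the order ideal $T_{r-1,s-1}$. So if $\bar y$ is the restriction of $y\in\RR_+^T$ to this ideal and $C=C_s(y)$, then
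\begin{equation}\label{eq:peel}
U(y)=U(\bar y)\,C\qquad\text{and}\qquad C\,\Pi(y)=\Pi(\bar y)\,C.
\end{equation}
This also holds for $s=1$ if we set $U(\bar y)=I$.

\begin{Lemma}\label{lem:injective}
A labeling $y\in\RR_+^T$ is determined by the equivalence class of $U(y)$.
\end{Lemma}
\begin{proof}
We recover $t(y)$ from $\Pi(y)$. Let $v=\Pi(y)e_{n-1}$. By \eqref{eq:peel},
\[Cv=\Pi(\bar y)(e_{n-1}+t_{n-1,s}\,e_{n-2})=e_{n-1}.\]
Thus $v_{n-1}=1$ and $v_{k-1}=-t_{ks}v_k$ for $1\leq k\leq n-1$. The ratios of consecutive entries of $v$ therefore determine $C$. Now \eqref{eq:peel} determines $\Pi(\bar y)$, and we finish by induction on $s$.
\end{proof}

\subsection{Boundary vectors}

Set $y_{kj}=0$ for $(k,j)\notin P$. We record each strand as a vector with alternating signs.

\begin{Def}
For $0\leq j\leq s$, define $f^{(j)}\in\RR^n$ by
\[f^{(j)}_0=\sum_{i\leq j\,:\,(1,i)\in P}(-1)^{i-1},\qquad f^{(j)}_k=(-1)^{k-j+1}y_{kj}\quad(1\leq k\leq n-1).\]
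The \emph{boundary vector} of $y$ is $f(y)=f^{(s)}$.
\end{Def}

Note that $f^{(0)}=0$ and $f(y)_{n-1}=(-1)^ry_{\max}$. On $R$, the first $s$ coordinates of $f(y)$ are $1,0,\dots,0$. On $T$, the coordinate $f(y)_0$ is $1$ for odd $s$ and $0$ for even $s$.

\begin{Lemma}\label{lem:strand}
For $1\leq j\leq s$, the vectors $C_jf^{(j)}$ and $f^{(j-1)}$ differ only in coordinate $m_j$.
\end{Lemma}
\begin{proof}
Let $k\neq m_j$. If $(k+1,j)\in P$, then the definition of $t_{k+1,j}$ gives
\[(C_jf^{(j)})_k=f^{(j)}_k+(-1)^{k-j}\sum_{p\lessdot(k+1,j)}y_p.\]
The sum is $y_{kj}+y_{k,j-1}$ if $k\geq1$, and it is $1$ if $k=0$. In both cases the result is $f^{(j-1)}_k$.

If $(k+1,j)\notin P$, then $(C_jf^{(j)})_k=f^{(j)}_k$. For $k=0$ this is $f^{(j-1)}_0$ by definition. For $k\geq1$ we have $f^{(j)}_k=f^{(j-1)}_k=0$, since $(k,j)\notin P$ by the choice of $k$ and $(k,j-1)\notin P$ by \eqref{eq:ne}.
\end{proof}

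On the rectangle, the boundary vector solves a linear recurrence. For $z\in\RR_+^R$, consider the $s$-dimensional space
\[V(z)=\{v\in\RR^n\mid (U(z)v)_k=0\text{ for }0\leq k<r\}.\]

\begin{Lemma}\label{lem:rectangle}
Let $z\in\RR_+^R$.
\begin{enumerate}[(a)]
\item The vector $f(z)$ lies in $V(z)$.
\item A vector in $V(z)$ is determined by its first $s$ coordinates.
\item There is a scalar $\lambda\neq0$ such that $v_0=\lambda\,(U(z)v)_r$ for all $v\in V(z)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The matrices $C_1,\dots,C_{j-1}$ fix $e_{m_j}$. So by Lemma~\ref{lem:strand}, $U(z)f(z)$ is a linear combination of $e_{m_1},\dots,e_{m_s}$, and each $m_j$ is at least $r$.

(b) As a product of $s$ bidiagonal matrices, $U(z)$ vanishes above its $s$th superdiagonal. For $0\leq k<r$, its $(k,k+s)$ entry is $\prod_{j=1}^s t_{k+j,j}\neq0$. Hence the equation $(U(z)v)_k=0$ expresses $v_{k+s}$ in terms of earlier coordinates.

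(c) Row $0$ of each of $C_2,\dots,C_s$ is that of the identity. So row $0$ of $U(z)^{-1}$ equals row $0$ of $C_1^{-1}$, whose last nonzero entry $\lambda$ is in column $r$. Apply this row to $U(z)v$.
\end{proof}

\subsection{The shifting lemma}

Put $\kappa=(-1)^r/q$, and enlarge $U(y)$ to the $(n+1)\times(n+1)$ matrix
\[\widehat U(y)=\begin{pmatrix}U(y)&\kappa\,U(y)f(y)\\0&1\end{pmatrix}.\]
Let $M^\circ$ denote a matrix $M$ with its first row and column deleted, and let $v^\circ$ denote a vector $v$ with its first coordinate deleted. For upper triangular matrices we have $(MM')^\circ=M^\circ M'^\circ$ and $(Mv)^\circ=M^\circ v^\circ$. In particular, $M\sim M'$ implies $M^\circ\sim M'^\circ$.

\begin{Lemma}\label{lem:shift}
For $y\in\RR_+^P$, we have $U(\rho^{-1}(y))\sim\widehat U(y)^\circ$. If $P=R$, the two matrices are equal.
\end{Lemma}
\begin{proof}
In this proof we number the rows and columns of both matrices by $1,\dots,n$. Record the edges inside the $j$th strand, and those leading from it to the next strand, by
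\[A_j=\sum_k\frac{y_{kj}}{y_{k+1,j}}E_{k,k+1},\qquad B_j=\sum_k\frac{y_{kj}}{y_{k+1,j+1}}E_{k,k+1}.\]
The sums run over the edges that exist in $P$, so $B_0=B_s=0$. The definition of $t$ groups these edges by their upper endpoints, while Lemma~\ref{lem:edges} groups them by their lower endpoints. Therefore
\[\widehat U(y)^\circ=D_1\cdots D_s\,F\qquad\text{and}\qquad U(\rho^{-1}(y))=C'_1\cdots C'_s,\]
where
\begin{align*}
D_j&=I+A_j+B_{j-1}, & F&=\begin{pmatrix}I&\kappa f(y)^\circ\\0&1\end{pmatrix},\\
C'_j&=I+A_j+B_j\quad(j<s), & C'_s&=I+A_s+\frac{y_{\max}}{q}E_{n-1,n}.
\end{align*}
Since the signs in $f(y)$ alternate, applying $I+A_s$ to $f(y)^\circ$ cancels every entry except $(-1)^ry_{\max}$ in coordinate $n-1$. Thus $C'_s=(I+A_s)F$, and it suffices to prove the case $j=s$ of
\begin{equation}\label{eq:telescope}
C'_1\cdots C'_{j-1}(I+A_j)\sim D_1\cdots D_j,
\end{equation}
with equality when $P=R$.

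For $j=1$ the two sides are equal. To pass from $j$ to $j+1$, expand the products to get
\begin{equation}\label{eq:local}
C'_j(I+A_{j+1})=(I+A_j)D_{j+1}+\Gamma_j,\qquad\text{where }\Gamma_j=B_jA_{j+1}-A_jB_j.
\end{equation}
The two terms of $\Gamma_j$ record the paths from $(k,j)$ to $(k+2,j+1)$ through $(k+1,j+1)$ and through $(k+1,j)$, respectively. Each such path has weight $y_{kj}/y_{k+2,j+1}$. If both endpoints lie in $P$, then the first path exists by \eqref{eq:ne}, and the second exists unless $k=m_j$.

In $R$ there is no element $(m_j+2,j+1)$. So $\Gamma_j=0$, and \eqref{eq:local} gives the inductive step with equality.

In $T$, the matrix $\Gamma_j$ is a multiple of $E_{m_j,m_j+2}$, so $I+\Gamma_j$ is even. Row $m_j+2$ vanishes in each of $A_j$, $A_{j+1}$, and $B_j$. Hence the right side of \eqref{eq:local} equals $(I+\Gamma_j)(I+A_j)D_{j+1}$. Moreover, $I+\Gamma_j$ commutes with $C'_i$ for $i<j$, because $C'_i-I$ involves only indices up to $m_i+1<m_j$. Moving $I+\Gamma_j$ to the far left completes the inductive step.
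\end{proof}

\begin{Ex}\label{ex:shift}
Label $T_{2,2}$ by $(y_{11},y_{12},y_{22},y_{32})=(a,b,c,d)$. In the same order, $t(y)=(\frac1a,\frac1b,\frac{a+b}c,\frac cd)$ and $t(\rho^{-1}(y))=(\frac ac,\frac bc,\frac cd,\frac dq)$. We have $f(y)=(0,b,-c,d)$ and
\[\widehat U(y)=\begin{pmatrix}
1&\frac{a+b}{ab}&\frac{a+b}{ac}&0&0\\[2pt]
0&1&\frac{a+b}c&0&-\frac aq\\[2pt]
0&0&1&\frac cd&0\\[2pt]
0&0&0&1&\frac dq\\[2pt]
0&0&0&0&1\end{pmatrix},\qquad
U(\rho^{-1}(y))=\begin{pmatrix}
1&\frac{a+b}c&\frac ad&0\\[2pt]
0&1&\frac cd&0\\[2pt]
0&0&1&\frac dq\\[2pt]
0&0&0&1\end{pmatrix}.\]
The second matrix comes from $\widehat U(y)^\circ$ by adding $\frac ad$ times the third row to the first.
\end{Ex}

\section{A map from the trapezoid to the rectangle} \label{sec:map}

In this section we construct $\zeta$, compare the boundary vectors of $y$ and $\zeta(y)$, and deduce the first half of Theorem~\ref{thm:main}.

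\subsection{Local moves}

A product $X_{k_1}(a_1)\cdots X_{k_N}(a_N)$ has \emph{word} $k_1\cdots k_N$ and positive \emph{parameters} $a_1,\dots,a_N$. We modify such products by three moves.
\begin{itemize}
\item A \emph{commutation} exchanges adjacent factors $X_k(a)$ and $X_l(b)$ with $|k-l|\geq2$.
\item A \emph{braid move} applies the identity
\[X_k(a)X_{k+1}(b)X_k(c)=X_{k+1}\Big(\frac{bc}{a+c}\Big)X_k(a+c)X_{k+1}\Big(\frac{ab}{a+c}\Big).\]
\item A \emph{swap} exchanges the two leftmost factors when they have the form $X_m(a)X_{m-1}(b)$.
\end{itemize}
The first two moves do not change the product. Since
\[X_{m-1}(b)X_m(a)=(I+ab\,E_{m-2,m})\,X_m(a)X_{m-1}(b),\]
a swap preserves the equivalence class of the product and changes only its row $m-2$. Every move preserves the sum of the parameters. Every move also acts on the parameters by a positive bijection; for the braid move, the displayed substitution is its own inverse.

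\begin{Prop}\label{prop:zeta}
There are positive bijections $\zeta=\zeta_{r,s}\colon\RR_+^T\to\RR_+^R$, independent of $q$, with the following properties. Let $z=\zeta(y)$.
\begin{enumerate}[(a)]
\item We have $U(z)\sim U(y)$ and $\sum_{p\in R}t_p(z)=\sum_{p\in T}t_p(y)$.
\item If $s\geq2$, let $\bar y$ and $C$ be as in \eqref{eq:peel}, and let $\bar z=\zeta_{r-1,s-1}(\bar y)$. Then $U(z)$ and $U(\bar z)\,C$ agree in rows $0,\dots,r-2$.
\end{enumerate}
\end{Prop}
\begin{proof}
If $s=1$, then $R=T$ and we take the identity map. For $s\geq2$, begin by replacing $U(y)=U(\bar y)C$ with the equivalent product $U(\bar z)C$. Write $[b,a]$ for the decreasing word $b,b-1,\dots,a$. The word of $U(\bar z)C$ is
\[[r-1,1]\,[r,2]\cdots[n-3,s-1]\;[n-1,1].\]

For $k\leq n-2$, commutations and one braid move turn $k\,[n-1,1]$ into $[n-1,1]\,(k+1)$. Pass all the letters of $U(\bar z)$ through the last block in this way, starting with the rightmost. The word becomes
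\[[n-1,1]\;w_2w_3\cdots w_s,\qquad\text{where }w_j=[r+j-2,j].\]

Now do the following for $j=s,s-1,\dots,2$ in turn. The word begins with $m=r+j-1$ followed by $m-1$. Swap these two letters, and then commute $m$ to the right until it stands just before $w_j$. This is possible because the letters in between are all at most $m-2$. We end with the word
\[[r,1]\,[r+1,2]\cdots[n-1,s],\]
which is the word of the rectangle. Define $z$ by letting $t(z)$ be the final list of parameters.

Positivity and (a) follow from the properties of the moves and induction on $s$. Part (b) holds because every swap applied after reaching $U(\bar z)C$ has $m-2\geq r-1$.
\end{proof}

\begin{Cor}\label{cor:characterization}
For $y\in\RR_+^T$ and $z\in\RR_+^R$, we have $z=\zeta(y)$ if and only if $U(z)\sim U(y)$.
\end{Cor}
\begin{proof}
We have $U(z)\sim U(\zeta^{-1}(z))$, so this follows from Lemma~\ref{lem:injective}.
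\end{proof}

\begin{Ex}\label{ex:zeta}
For $r=s=2$, the words are $1\;321\to321\;2\to21\;32$, and the labeling of Example~\ref{ex:shift} is sent to
\[(z_{11},z_{21},z_{22},z_{32})=\Big(\frac{ab}{a+b},\ \frac{bc}{a+b},\ \frac{ac}{a+b},\ d\Big).\]
For $r=s=3$, the words are
\[1\;321\;54321\ \to\ 21\;32\;54321\ \to\ 54321\;32\;43\ \to\ 4321\;32\;543\ \to\ 321\;432\;543.\]
\end{Ex}

\subsection{Comparing boundary vectors}

If $z=\zeta(y)$, then $\Pi(y)=\Pi(z)$. This common projection carries one boundary vector to the other.

\begin{Prop}\label{prop:boundary}
If $z=\zeta(y)$, then $f(y)=\Pi(y)f(z)$. In particular, $y_{\max}=z_{\max}$.
\end{Prop}
\begin{proof}
The second claim is the last coordinate of the first, since the last row of $\Pi(y)$ is $(0,\dots,0,1)$. We prove the first by induction on $s$. If $s=1$, then $y=z$, and $U(y)f(y)$ is a multiple of $e_{n-1}$ by Lemma~\ref{lem:strand}. It is therefore fixed by $\pi$, as required.

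Let $s\geq2$, keep the notation of Proposition~\ref{prop:zeta}(b), and put $h=\Pi(y)f(z)$. Call the first $n-2$ coordinates of a vector its \emph{head}.

We first identify the head of $Cf(z)$. By Proposition~\ref{prop:zeta}(b) and Lemma~\ref{lem:rectangle}(a), coordinates $0,\dots,r-2$ of $U(\bar z)Cf(z)$ vanish, so this head lies in $V(\bar z)$. The first $s$ coordinates of $f(z)$ are $1,0,\dots,0$ and $C$ is bidiagonal, so the first $s-1$ coordinates of $Cf(z)$ are $1,0,\dots,0$. By parts (a) and (b) of Lemma~\ref{lem:rectangle} for $\bar z$, the head of $Cf(z)$ is $f(\bar z)$.

By \eqref{eq:peel}, we have $Ch=\Pi(\bar y)\,Cf(z)$. The inductive hypothesis and the block form of $\Pi(\bar y)$ show that $Ch$ has head $f(\bar y)$ and vanishes in coordinate $n-2$. By Lemma~\ref{lem:strand}, the same is true of $Cf(y)$. Hence $d=h-f(y)$ satisfies
\[d_{k-1}+t_{ks}(y)\,d_k=0\qquad(1\leq k\leq n-1),\]
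and it remains only to show that $d_0=0$.

Since $\Pi(y)=\Pi(z)$, we have $U(z)h=\pi\,U(z)f(z)$. Thus $h\in V(z)$, and Lemma~\ref{lem:rectangle}(c) applied to $h$ and to $f(z)$ gives $h_0=\pi_{rr}f(z)_0=\pi_{rr}$. This is $1$ if $r\equiv n-1\pmod 2$, that is, if $s$ is odd, and it is $0$ otherwise. So $h_0=f(y)_0$.
\end{proof}

\subsection{Plane partitions}

\begin{Th}\label{thm:pp}
The tropicalization of $\zeta$ is a continuous, piecewise-linear bijection $\RR^T\to\RR^R$. For every $\ell\in\ZZ_{\geq0}$, it restricts to a bijection from the plane partitions of $T$ of height $\ell$ to those of $R$.
\end{Th}
\begin{proof}
Since $\zeta$ is a positive bijection, its tropicalization is a continuous, piecewise-linear bijection that matches integer points with integer points. By Proposition~\ref{prop:zeta}(a), it preserves the tropicalization of $\sum_pt_p$, which is
\[\max_{p\in P}\ \max_{p'\lessdot p}\,(y_{p'}-y_p),\qquad\text{where }y_{\hat0}=0.\]
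This quantity is at most $0$ exactly when $y$ is nonnegative and order-preserving. In that case the height of $y$ is $y_{\max}$, which is preserved by Proposition~\ref{prop:boundary}.
\end{proof}

\begin{Ex}
For $r=s=2$, Example~\ref{ex:zeta} gives the bijection
\[(a,b,c,d)\mapsto\big(\min(a,b),\ b+c-\max(a,b),\ a+c-\max(a,b),\ d\big).\]
\end{Ex}

\section{Equivariance and periodicity} \label{sec:equivariance}

In this section we prove the second half of Theorem~\ref{thm:main}.

\subsection{Equivariance}

\begin{Th}\label{thm:equivariance}
For every $q$, we have $\zeta\circ\rho=\rho\circ\zeta$.
\end{Th}
\begin{proof}
Let $z=\zeta(y)$, and write $U(y)=g\,U(z)$ with $g$ even. Then
\[\widehat U(y)=\begin{pmatrix}g&\kappa w\\0&1\end{pmatrix}\widehat U(z),\qquad\text{where }w=U(y)\big(f(y)-f(z)\big).\]
By Proposition~\ref{prop:boundary}, $w=(\pi-I)\,U(y)f(z)$, which is supported on the coordinates $k\equiv n\pmod2$. So the left factor is even, and $\widehat U(y)\sim\widehat U(z)$. Lemma~\ref{lem:shift} now gives
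\[U(\rho^{-1}(y))\sim\widehat U(y)^\circ\sim\widehat U(z)^\circ=U(\rho^{-1}(z)).\]
By Corollary~\ref{cor:characterization}, $\zeta(\rho^{-1}(y))=\rho^{-1}(\zeta(y))$.
\end{proof}

Tropicalizing this identity in $y$ and $q$ shows that the bijection of Theorem~\ref{thm:pp} commutes with rowmotion on plane partitions of height at most $\ell$, for every $\ell$.

\subsection{Periodicity}

At this point one could quote periodicity for the rectangle from \cite{grinbergroby}, as is done in \cite{johnsonliu}. It also follows quickly from the lemmas above.

\begin{Cor}\label{cor:order}
Birational, piecewise-linear, and combinatorial rowmotion on $R$ and on $T$ have order $n=r+s$.
\end{Cor}
\begin{proof}
By Theorem~\ref{thm:equivariance}, it is enough to treat $R$. Let $z\in\RR_+^R$ and $v\in V(z)$. The vector $v-v_0f(z)$ lies in $V(z)$ and vanishes in coordinate $0$. By Lemma~\ref{lem:rectangle}(c), coordinates $0,\dots,r$ of $U(z)(v-v_0f(z))$ vanish. These are also coordinates $0,\dots,r$ of the image of $(v_0,\dots,v_{n-1},-v_0/\kappa)$ under $\widehat U(z)$. So by Lemma~\ref{lem:shift}, the invertible linear map
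\[\sigma(v)=(v_1,\dots,v_{n-1},-v_0/\kappa)\]
sends $V(z)$ into, and hence onto, $V(\rho^{-1}(z))$. As $\sigma^n$ is a scalar, $V(\rho^{-n}(z))=V(z)$ for all $z$.

By Lemma~\ref{lem:rectangle}(b), the projection of $V(z)$ to coordinates $0,\dots,s$ is a hyperplane. Its equation is row $0$ of $U(z)$, which has leading entry $1$. Thus $V(z)$ determines this row. Lemma~\ref{lem:shift} gives $U(z)_{kl}=U(\rho^{-k}(z))_{0,l-k}$ for $k\leq l$, so $V(\rho^{-k}(z))$ determines row $k$ of $U(z)$. It follows that $U(\rho^{-n}(z))=U(z)$, and so $\rho^{-n}(z)=z$ by Corollary~\ref{cor:characterization}. This identity tropicalizes, so all three orders divide $n$.

To see that the birational order is no smaller, let every label of $z$ be a large constant $c$. For $0\leq k<n$ we have $U(\rho^{-k}(z))_{01}=\widehat U(z)_{k,k+1}$, which is $1/c$ for $k=0$ and at least $1$ otherwise. So the orbit of $z$ has size $n$. In the tropical setting with $q=\ell>0$, start from the constant labeling $\ell$. Each application of rowmotion sets one more rank to $0$, and the zero labeling returns to the constant labeling $\ell$. This orbit also has size $n$.
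\end{proof}

Propositions~\ref{prop:zeta} and \ref{prop:boundary}, Theorems~\ref{thm:pp} and \ref{thm:equivariance}, and Corollary~\ref{cor:order} together prove Theorem~\ref{thm:main}.

\begin{Rem}\label{rem:same}
In the coordinates $x_p=1/t_p$, our $\zeta$ is the map of \cite[Section 4.1]{johnsonliu}, whose notation we use in this remark. That map is a composition of maps $\zeta_k$ from labelings of $I_{k+1}$ to labelings of $I_k$. Each $\zeta_k$ applies inverse rowmotion on a right trapezoid $M_k$ and translates the remaining labels.

Define $U$ on each intermediate poset strand by strand, with the minimal elements in rank $1$. Commutations move all factors from outside $M_k$ to the right end, where they form the same product for $x$ and for $\zeta_k(x)$. The remaining factors form the two sides of \eqref{eq:telescope} for the last strand of $M_k$. Our proof of \eqref{eq:telescope} for $T$ used only \eqref{eq:ne} and $m_{j+1}=m_j+2$, and both hold in $M_k$. So each $\zeta_k$ preserves the equivalence class of $U$, and Corollary~\ref{cor:characterization} identifies their composition with $\zeta$.
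\end{Rem}

\section{Future directions} \label{sec:future}

\subsection{Noncommutative labels}

Grinberg and Roby conjecture a form of periodicity for the trapezoid over noncommutative rings \cite[Conjecture 13.8]{grinbergrobync}. Our argument uses no determinants, so it may adapt to that setting. One obstacle is that a braid move inverts a sum of parameters, and this sum need not be invertible in a general ring.

\subsection{Other words}

The three moves of Section~\ref{sec:map} lead from the word of the trapezoid to many words besides that of the rectangle. Each of them gives a positive coordinate system on the same set of equivalence classes, and so inherits a subtraction-free map of order $r+s$. For which words can this map be described by toggles, as in the polygonal rowmotion of \cite{johnsonliu}?

\end{document}
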